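\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Quasirandom Cayley hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Zhao showed that a vertex-transitive graph with small discrepancy has small second eigenvalue. We extend their theorem to $k$-uniform hypergraphs and find the optimal dependence between the two parameters. For $k\ge3$, discrepancy $\e$ forces the normalized second eigenvalue to be $O(\e^{1-1/k})$. Relative to an arbitrary Cayley host, the setting of a question of Bri\"et and Rao, the correct bound is $O((\e\log\log(1/\e))^{2/k})$. The main tool is a new multilinear Grothendieck inequality.
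\end{abstract}

\section{Introduction}\label{sec:intro}

By the theorem of Chung, Graham, and Wilson~\cite{CGW}, the edges of a dense graph are evenly distributed exactly when its spectrum resembles that of a random graph. For sparse graphs, an even edge distribution no longer controls the spectrum~\cite{KS}, but symmetry can restore the implication. Call an $n$-vertex $d$-regular graph \emph{$\e$-uniform} if $|e(S,T)-\frac dn|S||T||\le\e dn$ for all vertex sets $S$ and $T$, and let $\lambda$ be the second largest absolute value of an eigenvalue. Kohayakawa, R\"odl, and Schacht~\cite{KRS} showed that $\lambda=O(\e d)$ for $\e$-uniform Cayley graphs of abelian groups. Conlon and Zhao~\cite{CZ} removed the restriction on the group. In their result, $K_\G$ denotes the real Grothendieck constant.

\begin{theorem}[Conlon--Zhao]\label{thm:CZ}
If a $d$-regular Cayley graph, or more generally a $d$-regular vertex-transitive graph, is $\e$-uniform, then $\lambda\le4K_\G\e d\le8\e d$.
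\end{theorem}

Bannink, Bri\"et, Labib, and Maassen~\cite{BBLM} proved an analogue for quantum channels and showed that the factor $4K_\G$ is optimal for graphs with real edge weights. In that generality, improving the constant is therefore the same as estimating $K_\G$; see~\cite{Peng,Saha} for recent progress.

Our subject is the extension of Theorem~\ref{thm:CZ} to $k$-uniform hypergraphs, or \emph{$k$-graphs}. Let $H$ be a $k$-graph with at least one edge on a set $V$ of $n$ vertices. For $x_1,\dots,x_k\in\RR^V$, put
\[
A_H(x_1,\dots,x_k)=\sum_{(v_1,\dots,v_k)\,:\,\{v_1,\dots,v_k\}\in E(H)}x_1(v_1)\cdots x_k(v_k).
\]
As in~\cite{BR}, we call $H$ \emph{$d$-regular} if $A_H(\one_{\{v\}},\one_V,\dots,\one_V)=d$ for every $v$, so that each vertex lies in $d/(k-1)!$ edges. We then set
\[
B_H(x_1,\dots,x_k)=A_H(x_1,\dots,x_k)-\frac d{n^{k-1}}\prod_{i=1}^k\sum_{v\in V}x_i(v).
\]
We say that $H$ is \emph{$\e$-uniform} if $|B_H(\one_{S_1},\dots,\one_{S_k})|\le\e dn$ for all $S_1,\dots,S_k\subseteq V$. Writing $|x|_p$ for the $\ell_p$ norm, the \emph{second eigenvalue} of $H$ is
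\[
\lambda(H)=\sup\{|B_H(x_1,\dots,x_k)|:|x_1|_k,\dots,|x_k|_k\le1\}.
\]
This is the $\ell_k$ version of a definition of Friedman and Wigderson~\cite{FW}, and is the version used for sparse hypergraphs in~\cite{BR,LiM,RT}. For $k=2$, all of these notions agree with the usual ones. Finally, a \emph{Cayley $k$-graph} is a $k$-graph on a finite group whose edge set is invariant under left multiplication.

The definition of $\lambda(H)$ immediately gives the mixing lemma
\begin{equation}\label{eq:mixing}
|B_H(\one_{S_1},\dots,\one_{S_k})|\le\lambda(H)\,(|S_1|\cdots|S_k|)^{1/k},
\end{equation}
so $H$ is $\e$-uniform whenever $\lambda(H)\le\e d$. Motivated by Theorem~\ref{thm:CZ}, Bri\"et and Rao~\cite{BR} asked whether this lemma, in a more general form described below, has a converse for Cayley hypergraphs. The first thing to observe is that the obvious guess, $\lambda(H)=O(\e d)$, is false.

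\begin{example}\label{ex}
Let $k\ge3$ and $q\ge2$. Let $G$ be the group of pairs $(x,j)$ with $x\colon\ZZ_q\to\{\pm1\}$ and $j\in\ZZ_q$, under the product $(y,l)(x,j)=(y(\cdot)x(\cdot-l),j+l)$. For $v_i=(x_i,j_i)$, define $b(v_1,\dots,v_k)=x_2(j_1)x_3(j_1)$. This function is left-invariant and has mean zero. Writing $\bar f(j)=\EE_xf(x,j)$ and $\hat f(j)=\EE_{x,l}f(x,l)x(j)$, we have
\[
\EE_{v\in G^k}\,b(v)\prod_if_i(v_i)=\frac1q\sum_{j}\bar f_1(j)\hat f_2(j)\hat f_3(j)\prod_{i>3}\EE f_i.
\]
If $|f_i|\le1$ for all $i$, then this is at most $1/q$ in absolute value, by Bessel's inequality and the Cauchy--Schwarz inequality. The same bound holds for the average $b'$ of $b$ over the $k!$ orderings of its arguments.

Now take $f_1=\one_{j=0}$, $f_2=f_3=x(0)$, and $f_i=1$ for $i>3$. Every ordering contributes a non-negative amount, so $\EE\,b'\prod f_i\ge1/(k!\,q)$, while $\prod_i(\EE|f_i|^k)^{1/k}=q^{-1/k}$. Using $(1+b')/2$ as an edge probability, as in Lemma~\ref{lem:round}, we obtain a $(2/q)$-uniform Cayley $k$-graph with $\lambda(H)\ge q^{-(1-1/k)}d/(2\,k!)$.
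\end{example}

Nevertheless, Theorem~\ref{thm:CZ} does extend to every uniformity with a linear dependence on $\e$, provided that the vectors are measured correctly.

\begin{theorem}\label{thm:main}
Let $C_2=4K_\G$ and $C_k=(16k)^k$ for $k\ge3$. If $H$ is a $d$-regular $\e$-uniform vertex-transitive $k$-graph, then, for all $x_1,\dots,x_k\in[-1,1]^V$,
\[
|B_H(x_1,\dots,x_k)|\le C_k\,\e d\,\max_{i<j}|x_i|_2|x_j|_2.
\]
\end{theorem}

By homogeneity, the case $k=2$ is precisely Theorem~\ref{thm:CZ}. In general, the theorem shows that the error $\e dn$ in the definition of uniformity improves automatically to $C_k\e d\sqrt{|S_1||S_2|}$, where $S_1$ and $S_2$ are the two largest sets. From it, we deduce that Example~\ref{ex} is the worst case. Here and below, implied constants depend only on $k$ and logarithms are to base $2$.

\begin{theorem}\label{thm:eig}
Let $k\ge3$ and $0<\e\le1$. Every $d$-regular $\e$-uniform vertex-transitive $k$-graph $H$ satisfies
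\[
\lambda(H)=O(\e^{1-1/k}d).
\]
For every such $k$ and $\e$, some $\e$-uniform Cayley $k$-graph has $\lambda(H)=\Omega(\e^{1-1/k}d)$.
\end{theorem}

Bri\"et and Rao compare $H$ with a host $K$ that need not be complete. In their main example, $K$ consists of all $k$-term arithmetic progressions in an abelian group and $H$ of those whose common difference lies in a given set. Suppose that $H$ and $K$ are regular $k$-graphs on $V$ with degrees $d_H$ and $d_K$, and let $B=A_H/d_H-A_K/d_K$. Say that $H$ is \emph{$\e$-uniform relative to $K$} if $|B(\one_{S_1},\dots,\one_{S_k})|\le\e n$ for all $S_1,\dots,S_k\subseteq V$, and let $\lambda_K(H)$ be the supremum of $|B(x_1,\dots,x_k)|$ over $|x_1|_k,\dots,|x_k|_k\le1$. The analogue of~\eqref{eq:mixing} holds as before. Our last result supplies the converse, answering their question for translation-invariant hypergraphs over any finite group.\footnote{The definition in~\cite{BR} also allows edges $\{u^{q_1}g_1,\dots,u^{q_k}g_k\}$, where $u$ runs over the group. Ours is the case $q_1=\dots=q_k=1$. For other exponents the hypergraph need not be vertex-transitive, and we make no claim about it. The question for certain abelian groups is also taken up in the unpublished draft~\cite{BRnotes}.}

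\begin{theorem}\label{thm:rel}
Let $k\ge3$ and $0<\e\le1/16$. Let $H$ and $K$ be Cayley $k$-graphs on the same group or, more generally, $k$-graphs with a common vertex-transitive group of automorphisms. If $H$ is $\e$-uniform relative to $K$, then
\[
\lambda_K(H)=O\Bigl(\bigl(\e\log\log(1/\e)\bigr)^{2/k}\Bigr).
\]
For every such $k$ and $\e$, there are Cayley $k$-graphs $H\subseteq K$ for which this bound is tight up to a factor depending only on $k$.
\end{theorem}

In particular, the iterated logarithm is necessary for every $k\ge3$, although it is absent for graphs.

Earlier converses for hypergraphs, stated for the $\ell_2$ version of the eigenvalue, require either density or a stronger hypothesis. The dense case is due to Lenz and Mubayi~\cite{LM} (see also H\`an~\cite{Han}). Cohen, Mubayi, Ralli, and Tetali~\cite{CMRT}, following Bilu and Linial~\cite{BL}, assume a discrepancy bound that already scales with the sizes of the sets, and for $k\ge3$ they lose logarithmic factors that depend on $n$.

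In the next section, we restate our upper bounds as inequalities between tensor norms. Section~\ref{sec:groth} contains the Grothendieck-type inequality on which they all rest. The upper bounds are proved in Sections~\ref{sec:trans} and~\ref{sec:rel}, and the matching examples are completed in Section~\ref{sec:con}.

\section{Tensors and norms}\label{sec:norms}

Let $k\ge2$ and let $V_1,\dots,V_k$ be non-empty finite sets. A \emph{$k$-tensor} is a real array $A=(a_v)$ indexed by $v=(v_1,\dots,v_k)\in V_1\times\dots\times V_k$. For functions $f_i\colon V_i\to\RR$, write
\[
A(f_1,\dots,f_k)=\sum_va_vf_1(v_1)\cdots f_k(v_k).
\]
Each $V_i$ carries the uniform probability measure, and $\|f\|_p=(\EE|f|^p)^{1/p}$. We use the \emph{spectral norm}, the \emph{cut norm}, and a signed version of the cut norm:
\begin{gather*}
\|A\|=\sup_{\|f_i\|_k\le1}|A(f_1,\dots,f_k)|,\\
\|A\|_\cut=\sup_{0\le f_i\le1}|A(f_1,\dots,f_k)|,\qquad
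\|A\|_\pm=\sup_{|f_i|\le1}|A(f_1,\dots,f_k)|.
\end{gather*}
By multilinearity, the cut norm is attained at indicator functions. Splitting each $f_i$ into its positive and negative parts gives
\begin{equation}\label{eq:cutpm}
\|A\|_\cut\le\|A\|_\pm\le2^k\|A\|_\cut.
\end{equation}
We also write $|A|_1=\sum_v|a_v|$.

We call $A$ \emph{transitive} if some finite group $G$ acts transitively on each $V_i$ in such a way that $a_{gv_1,\dots,gv_k}=a_{v_1,\dots,v_k}$ for all $g$ and $v$. In this case, for each $i$ and each $f\colon V_i\to\RR$,
\begin{equation}\label{eq:marg}
\sum_v|a_v|f(v_i)=|A|_1\,\EE f.
\end{equation}

Probability distributions on $V_1\times\dots\times V_k$ are tensors, and we denote the uniform one by $U$. For a regular $k$-graph $H$, let $P_H$ be the distribution of a uniformly random ordered edge. Then $B_H=dn(P_H-U)$, so $H$ is $\e$-uniform if and only if $\|P_H-U\|_\cut\le\e$, and $\lambda(H)=d\|P_H-U\|$. Similarly, $H$ is $\e$-uniform relative to $K$ if and only if $\|P_H-P_K\|_\cut\le\e$, and $\lambda_K(H)=\|P_H-P_K\|$. The upper bounds in Theorems~\ref{thm:main}, \ref{thm:eig}, and~\ref{thm:rel} are therefore special cases of the following three statements, which also cover weighted, directed, and partite hypergraphs.

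\begin{theorem}\label{thm:Tmain}
If $A$ is a transitive $k$-tensor and $f_i\colon V_i\to[-1,1]$, then
\[
|A(f_1,\dots,f_k)|\le C_k\|A\|_\cut\max_{i<j}\|f_i\|_2\|f_j\|_2.
\]
\end{theorem}

\begin{theorem}\label{thm:Teig}
Let $0<\e\le1$. If a probability distribution $P$ is a transitive $k$-tensor and $\|P-U\|_\cut\le\e$, then $\|P-U\|=O(\e^{1-1/k})$.
\end{theorem}

\begin{theorem}\label{thm:Trel}
Let $k\ge3$ and $0<\e\le1/16$. If $A$ is a transitive $k$-tensor with $|A|_1\le2$ and $\|A\|_\cut\le\e$, then $\|A\|=O((\e\log\log(1/\e))^{2/k})$.
\end{theorem}

\section{A Grothendieck-type inequality}\label{sec:groth}

For $W\colon V_1\times\dots\times V_k\to\RR$, put $\ang{A,W}=\sum_va_vW(v)$ and
\[
\|W\|_*=\sup\{|\ang{A,W}|:\|A\|_\pm\le1\}.
\]
By duality, the unit ball of this norm is the convex hull of the functions $f_1(v_1)\cdots f_k(v_k)$ with $|f_i|\le1$. That set contains the constant function $1$ and is closed under pointwise multiplication. Hence
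\begin{equation}\label{eq:algebra}
\|WW'\|_*\le\|W\|_*\|W'\|_*\qquad\text{and}\qquad\|e^W\|_*\le e^{\|W\|_*}.
\end{equation}

Our starting point is the following theorem of Blei~\cite{Blei} and Tonge~\cite{Tonge} (see also~\cite{BBLV}). Its case $k=2$ is Grothendieck's inequality~\cite{Gro}. We recall the short known deduction of the general case, and we note that $K_\G<2$~\cite{Kri}.

\begin{theorem}[Blei, Tonge]\label{thm:BT}
Suppose that $z_{i,v}\in\RR^N$ and $|z_{i,v}|_2\le1$ for all $i\in[k]$ and $v\in V_i$. Then $Z(v)=\sum_{r=1}^N\prod_iz_{i,v_i}(r)$ satisfies $\|Z\|_*\le2^{(k-2)/2}K_\G\le2^{k/2}$.
\end{theorem}

\begin{proof}
Let $k\ge3$ and $\|A\|_\pm\le1$. For $y\in V_k$, define $w_y(r)=\sum_{v:v_k=y}a_v\prod_{i<k}z_{i,v_i}(r)$. Khintchine's inequality~\cite{Sza} says that $|w|_2\le\sqrt2\,\EE|\ang{\xi,w}|$ for uniformly random $\xi\in\{\pm1\}^N$. Thus
\[
|\ang{A,Z}|\le\sum_y|w_y|_2\le\sqrt2\,\EE_\xi\sum_y|\ang{\xi,w_y}|.
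\]
Fix $\xi$ and let $f(y)$ be the sign of $\ang{\xi,w_y}$. Contracting the last index of $A$ against $f$ gives a $(k-1)$-tensor $A'$ with $\|A'\|_\pm\le1$. After multiplying each $z_{1,v}$ coordinatewise by $\xi$, the case $k-1$ applied to $A'$ bounds $\sum_yf(y)\ang{\xi,w_y}$ by $2^{(k-3)/2}K_\G$.
\end{proof}

We need to replace the counting measure in this theorem by an arbitrary measure. For $k=2$, this is only a change of basis. For $k\ge3$, rescaling coordinates of mass $\delta$ loses a factor $\delta^{1-k/2}$. We show that the loss disappears if the functions are bounded as well as square-integrable.

\begin{theorem}\label{thm:groth}
Let $\mu$ be a finite measure on a finite set $\Omega$. For $i\in[k]$ and $v\in V_i$, let $u_{i,v}\colon\Omega\to[-1,1]$ satisfy $\int u_{i,v}^2\,d\mu\le1$. Then $W(v)=\int\prod_iu_{i,v_i}\,d\mu$ satisfies $\|W\|_*\le(8k)^k$. If $k=2$, then $\|W\|_*\le K_\G$.
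\end{theorem}

The idea is to sample points from $\mu$ and damp the sampled vectors until Theorem~\ref{thm:BT} applies. The damping introduces a bias, which we remove using~\eqref{eq:algebra} and the best constant in the very inequality being proved. Power series in the norm $\|\cdot\|_*$ also underlie Krivine's proof of Grothendieck's inequality~\cite{Kri}, and bounding a best constant in terms of itself is familiar from the proof by truncation.

\begin{proof}
The last assertion is Grothendieck's inequality in $L^2(\mu)$. For the first, fix $V_1,\dots,V_k$ and call $(\Omega,\mu,u)$ \emph{admissible} if it satisfies the hypotheses. For $I\subseteq[k]$ with $|I|\ge2$, let $M_I$ be the supremum of $\|\int\prod_{i\in I}u_{i,v_i}\,d\mu\|_*$ over admissible triples. These integrals lie in $[-1,1]$ by the Cauchy--Schwarz inequality, and the $V_i$ are finite, so $M_I<\infty$. Let $M=\max_IM_I^{1/|I|}$, noting that $M\ge1$. It suffices to prove that $M\le e^2k$.

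Choose $I$ attaining the maximum, and put $j=|I|$ and $s=1/(kM)\le1/2$. Take an admissible triple with $\mu\ne0$ and let $W_I=\int\prod_{i\in I}u_{i,v_i}\,d\mu$. Let $N$ be a Poisson random variable with mean $\mu(\Omega)$, and let $\omega_1,\dots,\omega_N$ be independent samples from $\mu/\mu(\Omega)$. Define $z_{i,v}\in\RR^N$ by
\[
z_{i,v}(r)=u_{i,v}(\omega_r)\prod_{r'\ne r}\bigl(1-su_{i,v}(\omega_{r'})^2\bigr).
\]
With $Q=\sum_ru_{i,v}(\omega_r)^2$, we have
\[
|z_{i,v}|_2^2\le Qe^{-2s(Q-1)}\le\frac{e^{2s}}{2es}\le\frac1{2s}.
\]
By Theorem~\ref{thm:BT}, the random function $Z(v)=\sum_r\prod_{i\in I}z_{i,v_i}(r)$ therefore always satisfies $\|Z\|_*\le s^{-j/2}$.

For any $\phi,\psi\colon\Omega\to\RR$, conditioning on $N$ gives
\[
\EE\sum_r\phi(\omega_r)\prod_{r'\ne r}\psi(\omega_{r'})
=e^{-\mu(\Omega)}\sum_{N\ge1}\frac{(\int\phi\,d\mu)(\int\psi\,d\mu)^{N-1}}{(N-1)!}
=\Bigl(\int\phi\,d\mu\Bigr)e^{\int(\psi-1)\,d\mu}.
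\]
It follows that $\EE Z=W_Ie^Y$, where
\[
Y(v)=\int\Bigl(\prod_{i\in I}(1-su_{i,v_i}^2)-1\Bigr)d\mu=\sum_{\emptyset\ne J\subseteq I}(-s)^{|J|}\int\prod_{i\in J}u_{i,v_i}^2\,d\mu.
\]
The integral indexed by $J$ has $\|\cdot\|_*$-norm at most $M^{|J|}$. For $|J|\ge2$, this is because $(\Omega,\mu,u^2)$ is admissible. For $|J|=1$, it is because the integral is a $[0,1]$-valued function of a single coordinate. Hence $\|Y\|_*\le(1+sM)^j-1\le e-1\le j$, and~\eqref{eq:algebra} gives
\[
\|W_I\|_*=\|e^{-Y}\EE Z\|_*\le e^js^{-j/2}.
\]
Taking the supremum over admissible triples, we get $M^j\le e^j(kM)^{j/2}$, that is, $M\le e^2k$.
\end{proof}

\section{Transitive hypergraphs}\label{sec:trans}

To use the symmetry, we attach to each vertex the list of values that the translates of a function take there. For graphs, this device is due to Naor and Raghavendra and appears in~\cite{CZ}. The additional freedom we exploit is the choice of the total mass of the group.

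\begin{proof}[Proof of Theorem~\ref{thm:Tmain}]
We may assume that $\|f_1\|_2\ge\dots\ge\|f_k\|_2>0$. Let $G$ witness the transitivity of $A$, and let $\mu$ be the uniform measure on $G$ of total mass $\|f_2\|_2^{-2}$. Put
\[
u_{1,v}(g)=\frac{\|f_2\|_2}{\|f_1\|_2}f_1(gv),\qquad u_{i,v}(g)=f_i(gv)\quad(i\ge2).
\]
If $g$ is uniform on $G$, then $gv$ is uniform on $V_i$, so these functions satisfy the hypotheses of Theorem~\ref{thm:groth}. By the invariance of $A$, the corresponding function $W$ satisfies
\[
\ang{A,W}=\frac{\EE_g\sum_va_v\prod_if_i(gv_i)}{\|f_1\|_2\|f_2\|_2}=\frac{A(f_1,\dots,f_k)}{\|f_1\|_2\|f_2\|_2}.
\]
By~\eqref{eq:cutpm} and Theorem~\ref{thm:groth}, $|\ang{A,W}|\le2^k\|A\|_\cut\|W\|_*\le C_k\|A\|_\cut$.
\end{proof}

To bound the spectral norm, we will sort the values of each function into dyadic levels, as in~\cite{BL,CMRT}. Treating each combination of levels separately would lose logarithmic factors. The next lemma allows us to treat together all combinations that satisfy a given system of linear equations.

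\begin{lemma}\label{lem:linear}
Let $A$ be a transitive $k$-tensor with $\|A\|_\cut\le\e$, and let $f_i\colon V_i\to[-1,1]$ satisfy $\|f_i\|_2^2\le\alpha$ for all $i$. Then, for any maps $\phi_i\colon V_i\to\ZZ^m$ and any $c\in\ZZ^m$,
\[
\sum_{v\,:\,\phi_1(v_1)+\dots+\phi_k(v_k)=c}a_v\prod_if_i(v_i)=O(\e\alpha).
\]
\end{lemma}

\begin{proof}
The sum equals
\[
\int_{[0,1]^m}e^{-2\pi\mathrm i\theta\cdot c}A\bigl(f_1e^{2\pi\mathrm i\theta\cdot\phi_1},\dots,f_ke^{2\pi\mathrm i\theta\cdot\phi_k}\bigr)\,d\theta.
\]
Split each argument into real and imaginary parts and apply Theorem~\ref{thm:Tmain} to the $2^k$ resulting terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Teig}]
Let $A=P-U$, which is transitive, and suppose that $\|f_i\|_k\le1$ for all $i$. Let $s_i=s_i(v_i)$ be the least non-negative integer with $|f_i(v_i)|\le2^{s_i}$, and put $\Sigma=s_1+\dots+s_k$. Let $\alpha_t=\sum_i\PP(s_i\ge t)$, where $v_i$ is uniform on $V_i$. Since $2^{ks_i}\le1+2^k|f_i|^k$, we have
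\begin{equation}\label{eq:moments}
\EE_U2^{k\Sigma}=O(1)\qquad\text{and}\qquad\sum_{t\ge0}2^{kt}\alpha_t=O(1).
\end{equation}
We will show that, for each integer $L\ge0$,
\begin{equation}\label{eq:goal}
A(f_1,\dots,f_k)=O(\e2^L+2^{-(k-1)L}).
\end{equation}
The theorem follows by taking $L=\lceil\frac1k\log(1/\e)\rceil$.

Applying Lemma~\ref{lem:linear} to the functions $2^{-s_i}f_i$, we see that the tuples with $\Sigma=c$ contribute $O(\e2^c)$. Those with $\Sigma\le L$ therefore contribute $O(\e2^L)$. The others contribute at most
\[
\EE_U2^\Sigma\one_{\Sigma>L}+\EE_P2^\Sigma\one_{\Sigma>L}
\]
in absolute value, and the first term is $O(2^{-(k-1)L})$ by~\eqref{eq:moments}. In the second, the $k!$ orderings of the $s_i$ are handled identically, so we consider only tuples with $s_1\ge\dots\ge s_k$ and $\Sigma>L$.

For such a tuple, put $s_{k+1}=0$ and $c_j=\sum_{i\le j}(s_i-s_j)$. Since $c_1=0$ and $c_{k+1}=\Sigma$, there is some $j\in[k]$ with $c_j\le L<c_{j+1}$. Write $c=c_j$ and $t=s_j$. The tuple then belongs to
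\[
E_{j,c,t}=\{v:s_1,\dots,s_{j-1}\ge t,\ s_j=t,\ s_1+\dots+s_j=c+jt\}.
\]
We have $\Sigma\le c+jt+(k-j)s_{j+1}$. Moreover, $s_{j+1}\le t$, and the inequality $c_{j+1}>L$ says that $js_{j+1}<c+jt-L$. These give the two bounds
\begin{equation}\label{eq:two}
\Sigma\le c+kt\qquad\text{and}\qquad\Sigma\le k(c+jt)-(k-1)L.
\end{equation}

We also have
\begin{equation}\label{eq:event}
P(E_{j,c,t})\le U(E_{j,c,t})+O(\e\alpha_t).
\end{equation}
Indeed, for $j=1$ the two probabilities are equal by~\eqref{eq:marg}. For $j\ge2$, summing $A$ over its last $k-j$ indices gives a transitive $j$-tensor of cut norm at most $\e$, and we apply Lemma~\ref{lem:linear} to it with the functions $\one_{s_1\ge t},\dots,\one_{s_{j-1}\ge t},\one_{s_j=t}$.

Use the second bound in~\eqref{eq:two} with the main term of~\eqref{eq:event} and the first with the error term. The tuples under consideration then contribute at most
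\[
\sum_{j=1}^k\sum_{c=0}^L\sum_{t\ge0}\Bigl(2^{k(c+jt)-(k-1)L}\,U(E_{j,c,t})+O(2^{c+kt}\e\alpha_t)\Bigr).
\]
For fixed $j$, the sets $E_{j,c,t}$ are disjoint, and $c+jt\le\Sigma$ on $E_{j,c,t}$. By~\eqref{eq:moments}, the first terms sum to $O(2^{-(k-1)L})$ and the second terms to $O(\e2^L)$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Relative analogues}\label{sec:rel}

The previous proof used the positivity of $P$ and the independence of the coordinates under $U$. Neither is available for a general tensor, so the levels have to be grouped differently.

\begin{proof}[Proof of Theorem~\ref{thm:Trel}]
Suppose that $\|f_i\|_k\le1$ for all $i$. By continuity, we may assume that no $f_i$ takes the value $0$. This time, let $s_i=s_i(v_i)$ be the integer, possibly negative, with $2^{s_i-1}<|f_i(v_i)|\le2^{s_i}$. Put $m_i(t)=2^{kt}\PP(s_i=t)$, so that $\sum_tm_i(t)\le2^k$. For $R\subseteq\ZZ^k$, define
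\[
T(R)=\sum_{v\,:\,(s_1,\dots,s_k)\in R}a_v\prod_if_i(v_i).
\]
We must estimate $T(\ZZ^k)$. Fix an integer $D\ge2$ and let $\Delta(s)=k\max_is_i-\sum_is_i$. If $\Delta>D$, then $\prod_i|f_i|\le2^{-D}\sum_i2^{ks_i}$. Hence, by~\eqref{eq:marg},
\begin{equation}\label{eq:tail}
T(\{\Delta>D\})=O(2^{-D}).
\end{equation}

Split $\{\Delta\le D\}$ into $k!$ classes according to the order of the coordinates, breaking ties by index. After relabeling, we may consider the class where $s_1\le\dots\le s_k$, with some fixed subset of these inequalities required to be strict. Split this class further according to the values of
\begin{equation}\label{eq:strip}
\sigma=2s_3-s_1-s_2\qquad\text{and}\qquad h_l=s_l-s_3\quad(3\le l\le k),
\end{equation}
and call the non-empty parts \emph{strips}. On each strip, the quantities
\[
\Delta=\sigma+kh_k-\sum_{l\ge3}h_l\qquad\text{and}\qquad
w:=\sum_{l\ge3}s_l-\Bigl(\frac k2-1\Bigr)(s_1+s_2)=\sum_{l\ge3}h_l+\Bigl(\frac k2-1\Bigr)\sigma
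\]
are constant. Since $0=h_3\le\dots\le h_k$, we have $0\le\sigma\le\Delta\le D$ and
\begin{equation}\label{eq:w}
w=\Bigl(\frac k2-1\Bigr)\Delta-\frac k2\sum_{l\ge3}(h_k-h_l)\le\Bigl(\frac k2-1\Bigr)\Delta-h_k.
\end{equation}
We claim that every strip $S$ satisfies
\begin{equation}\label{eq:claim}
T(S)=O(2^w\e\log D).
\end{equation}

A point of $S$ is determined by $(s_2,s_3)$. Given $\sigma$, the inequalities $s_1\le s_2\le s_3$ say that $0\le s_3-s_2\le\sigma/2$. The pairs $(s_2,s_3)$ that occur in $S$ therefore form a band $\{b_0\le s_3-s_2\le b_1\}$ with $0\le b_0\le b_1\le D/2$.

Suppose that $I$ and $J$ are intervals of integers with $I\times J$ contained in this band, and let $R\subseteq S$ be the corresponding set of points. Let $R_i$ be the projection of $R$ to the $i$th coordinate, and put $m(R)=\sum_i\sum_{t\in R_i}m_i(t)$. With $\tau=\max I$, all elements of $R_1$ and $R_2$ are at most $\tau$, while all elements of $R_3,\dots,R_k$ are at least $\tau$. Consequently, the functions
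\[
g_i=\begin{cases}2^{k(s_i-\tau)/2}\,2^{-s_i}f_i\one_{s_i\in R_i}&\text{if }i\le2,\\ 2^{-s_i}f_i\one_{s_i\in R_i}&\text{if }i\ge3\end{cases}
\]
take values in $[-1,1]$ and satisfy
\[
\|g_i\|_2^2\le\sum_{t\in R_i}2^{k(t-\tau)}\PP(s_i=t)\le2^{-k\tau}m(R).
\]
The set $R$ consists exactly of the points of $R_1\times\dots\times R_k$ that satisfy the linear equations~\eqref{eq:strip}, and $\prod_if_i=2^{k\tau+w}\prod_ig_i$ whenever $s\in R$. Lemma~\ref{lem:linear} now gives
\begin{equation}\label{eq:block}
T(R)=O(2^w\e\,m(R)).
\end{equation}

Partition the band into the maximal dyadic squares that it contains, where a dyadic square is the set of integer points in $[2^rp,2^r(p+1))\times[2^rq,2^r(q+1))$ for integers $p$, $q$, and $r\ge0$. Each such square has $2^r\le D$. Its parent leaves the band, and $s_3-s_2$ varies by less than $4\cdot2^r$ on the parent. Thus $2^r(q-p)$ is within $4\cdot2^r$ of $b_0$ or $b_1$, and only $O(\log D)$ pairs $(r,q-p)$ occur.

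The sets $R$ arising from one such pair are distinct translates of each other by multiples of $2^r(1,\dots,1)$, and each $R_i$ lies in an interval of $3\cdot2^r$ integers. Each integer therefore belongs to $R_i$ for at most three of these sets, so their values of $m(R)$ sum to at most $3k2^k$. Summing~\eqref{eq:block} over all squares proves~\eqref{eq:claim}.

A strip is determined by $\Delta$ and $h_3,\dots,h_k$, so at most $(h+1)^k$ strips have a given value of $\Delta$ and $h_k=h$. By~\eqref{eq:w}, and since $k\ge3$, the sum of $2^w$ over all strips is at most
\[
\sum_{\Delta=0}^D2^{(k/2-1)\Delta}\sum_{h\ge0}(h+1)^k2^{-h}=O(2^{(k/2-1)D}).
\]
Together with~\eqref{eq:tail} and~\eqref{eq:claim}, this yields
\[
\|A\|=O\bigl(2^{-D}+2^{(k/2-1)D}\e\log D\bigr).
\]
Finally, put $\eta=\e\log\log(1/\e)\in[\e,1]$ and $D=2+\lceil\frac2k\log(1/\eta)\rceil$. Then $\e\log D=O(\eta)$, and both terms are $O(\eta^{2/k})$.
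\end{proof}

\section{Constructions}\label{sec:con}

Throughout this section, $k\ge3$.

\subsection{Removing weights}

Suppose that $\pi_i\colon V_i'\to V_i$ are surjections, each with all of its fibres of equal size. The \emph{lift} of a tensor $A$ is obtained by spreading each entry $a_v$ evenly over $\prod_i\pi_i^{-1}(v_i)$. Lifting preserves the cut norm and the spectral norm. Indeed, test functions can be pulled back along $\pi_i$ or averaged over its fibres, and both operations preserve the range $[0,1]$ and do not increase $\|\cdot\|_k$.

\begin{lemma}\label{lem:round}
Let $G$ be a finite group. Let $w,w'\colon G^k\to[0,1]$ be non-zero, symmetric, and invariant under simultaneous left multiplication, with $w\le w'$. Let $P$ and $P'$ be the probability distributions proportional to $w$ and $w'$. For every $\eta>0$, there are Cayley $k$-graphs $H\subseteq K$ on a common group with
\[
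\|P_H-P_K\|_\cut\le\|P-P'\|_\cut+\eta\qquad\text{and}\qquad\|P_H-P_K\|\ge\|P-P'\|-\eta.
\]
If $w'\equiv1$, then the same holds with $U$ in place of $P_K$.
\end{lemma}

\begin{proof}
Regard $w$ and $w'$ as functions on $(G\times\ZZ_m)^k$, and let $n=|G|m\to\infty$. To each orbit of $k$-subsets of $G\times\ZZ_m$ under left multiplication, assign an independent uniform number in $[0,1]$. Put the orbit in $H$ if this number is less than the value of $w$ on it, and in $K$ if it is less than the value of $w'$.

For fixed $S_1,\dots,S_k$, the count $A_H(\one_{S_1},\dots,\one_{S_k})$ has mean $\sum_{v\in\prod S_i}w(v)+O(n^{k-1})$. It is a combination of independent indicators whose coefficients lie in $[0,k!\,n]$ and sum to at most $n^k$. By Hoeffding's inequality, it deviates from its mean by more than $n^{k-1/4}$ with probability at most $2\exp(-2n^{k-3/2}/k!)$. The same applies to $K$. As $k\ge3$, we may take a union bound over all $2^{kn}$ choices of sets. Hence $H$ and $K$ can be chosen so that $P_H$ and $P_K$ are within $o(1)$ in cut norm of the lifts of $P$ and $P'$.

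This gives the first inequality. For the second, pull back functions attaining $\|P-P'\|$. They are bounded independently of $m$, so~\eqref{eq:cutpm} shows that the error on them is $o(1)$. If $w'\equiv1$, then the lift of $P'$ is $U$, which gives the last assertion.
\end{proof}

In Example~\ref{ex}, we apply this lemma with $w=(1+b')/2$ and $w'\equiv1$, so that $P-P'=b'/|G|^k$. Taking $q=\lceil2/\e\rceil$ completes the proof of Theorem~\ref{thm:eig}.

\subsection{A product construction}

For Theorem~\ref{thm:rel}, we first reduce the problem to an inequality for a single measure. The proof uses the standard fact that noise bounds the total influence of a function~\cite{OD}.

\begin{lemma}\label{lem:product}
Let $\nu$ be a finitely supported measure on $[0,\infty)^k$, with coordinate functions $X_1,\dots,X_k$, such that $\int\prod_iX_i\,d\nu>0$. Suppose that
\begin{equation}\label{eq:hyp}
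\int\prod_i\phi_i(X_i)\,d\nu\le\delta\sum_i\int\phi_i(X_i)^2\,d\nu
\end{equation}
for all $\phi_i\colon[0,\infty)\to[0,1]$ with $\phi_i(0)=0$. Then there are Cayley $k$-graphs $H\subseteq K$ with
\[
\|P_H-P_K\|_\cut\le k\delta\qquad\text{and}\qquad\|P_H-P_K\|=\Omega(\kappa),\qquad\text{where }\ \kappa=\frac{\int\prod_iX_i\,d\nu}{\prod_i(\int X_i^k\,d\nu)^{1/k}}.
\]
\end{lemma}

\begin{proof}
Scaling $\nu$ affects neither~\eqref{eq:hyp} nor $\kappa$, so we may assume that $\nu$ is the law of a random vector $X$. Note that $\delta>0$. For $\theta\in[0,1]$, choose $\xi\in\{\pm1\}^k$ independently of $X$ with probability $2^{-k}(1+\theta\xi_1\cdots\xi_k)$, and let $\nu_\theta$ be the law of $(\xi_1X_1,\dots,\xi_kX_k)$. Its $i$th marginal $\rho_i$ is symmetric about $0$ and does not depend on $\theta$.

Let $y_1,\dots,y_k\in\RR^m$ be the rows of a matrix whose $m$ columns are independent samples from $\nu_\theta$. Form $z_i$ from $y_i$ by replacing each entry, with probability $1/2$, by a fresh sample from $\rho_i$, making all choices independently. We claim that, for any $F_i\colon\RR^m\to[-1,1]$, the function $\Phi(\theta)=\EE\prod_iF_i(z_i)$ satisfies
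\begin{equation}\label{eq:Phi}
|\Phi(1)-\Phi(0)|\le k\delta.
\end{equation}

Let $\tilde F_i(y)=\EE[F_i(z_i)\mid y_i=y]$, so that $\Phi(\theta)=\EE\prod_i\tilde F_i(y_i)$. Writing $y^{j\to t}$ for $y$ with its $j$th entry set to $t$, put
\[
D_{ij}(y,t)=\tfrac12\bigl(\tilde F_i(y^{j\to t})-\tilde F_i(y^{j\to-t})\bigr).
\]
Differentiating the product measure one column at a time gives $\Phi'(\theta)=\sum_j\EE\prod_iD_{ij}(y_i,X_i)$, where $X$ is independent of the $y_i$. Since $|D_{ij}|\le1$ and $D_{ij}(y,0)=0$, we may fix the $y_i$ and apply~\eqref{eq:hyp} with $\phi_i=|D_{ij}(y_i,\cdot)|$. This gives
\[
|\Phi'(\theta)|\le\delta\sum_i\sum_j\EE D_{ij}(y_i,X_i)^2.
\]
Now $D_{ij}(y,\cdot)$ is the odd part of $t\mapsto\tilde F_i(y^{j\to t})$, so its squared norm in $L^2(\rho_i)$ is at most the variance of that function. Let $F_i=\sum_{S\subseteq[m]}F_{i,S}$ be the orthogonal (Efron--Stein) decomposition in $L^2(\rho_i^{\otimes m})$; see~\cite[Section 8.3]{OD}. Then $\tilde F_i=\sum_S2^{-|S|}F_{i,S}$, and the expected variance of $\tilde F_i$ in coordinate $j$ is $\sum_{S\ni j}4^{-|S|}\EE F_{i,S}^2$. Therefore,
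\[
\sum_j\EE D_{ij}(y_i,X_i)^2\le\sum_S|S|4^{-|S|}\EE F_{i,S}^2\le\EE F_i^2\le1,
\]
and~\eqref{eq:Phi} follows.

Next, we make the construction transitive. Let $G$ be the symmetric group on $[m]$, acting on $\RR^m$ by permuting coordinates. Choose $o_i\in\RR^m$, with entries in the support of $\rho_i$, in which each value $t$ occurs $m\rho_i(t)$ times up to an error of at most $1$. Let $V_i$ be the orbit of $o_i$, and let $\pi_i(z)$ be a point of $V_i$ nearest to $z$ in Hamming distance. Define $P_\theta$ to be the law of $(g\pi_1(z_1),\dots,g\pi_k(z_k))$, where $g\in G$ is uniform and independent of the $z_i$. This distribution is $G$-invariant. Conditioning on $g$ and using~\eqref{eq:Phi}, we obtain $\|P_1-P_0\|_\cut\le k\delta$.

By the law of large numbers, the expected Hamming distance between $z_i$ and $\pi_i(z_i)$ is $o(m)$ as $m\to\infty$. For the functions $f_i(v)=v(1)$ on $V_i$, we thus have $\|f_i\|_k^k=\EE X_i^k+o(1)$ and
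\[
P_\theta(f_1,\dots,f_k)=\EE\,\frac1m\sum_{j=1}^m\prod_iz_i(j)+o(1)=2^{-k}\theta\,\EE\prod_iX_i+o(1).
\]
The last step holds because the fresh samples have mean zero. Hence $\|P_1-P_0\|\ge2^{-k-1}\kappa$ for large $m$. Lifting along the maps $g\mapsto go_i$, we may regard $P_0$ and $P_1$ as left-invariant distributions on $G^k$.

It remains to make them symmetric. Given a tensor $A$ on $G^k$, define a tensor on $(G\times\ZZ_{k+1})^k$ by placing the entry $a_g/(k+1)$ at $((g_1,c+1),\dots,(g_k,c+k))$ for each $g\in G^k$ and $c\in\ZZ_{k+1}$, and zero elsewhere. Let $A^\dagger$ be the average of this tensor over the $k!$ orderings of its indices. By the triangle inequality, $\|A^\dagger\|_\cut\le\|A\|_\cut$. For test functions $f_i'(g,c)=f_i(g)\one_{c=i}$, only the shift $0$ and the identity ordering contribute, since no non-zero translation of $\ZZ_{k+1}$ preserves $\{1,\dots,k\}$. Thus
\[
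A^\dagger(f_1',\dots,f_k')=\frac{A(f_1,\dots,f_k)}{(k+1)\,k!}\qquad\text{and}\qquad\prod_i\|f_i'\|_k=\frac{\prod_i\|f_i\|_k}{k+1},
\]
so $\|A^\dagger\|\ge\|A\|/k!$.

The tensors $P_0^\dagger$ and $P_1^\dagger$ are symmetric left-invariant probability distributions. We finish by applying Lemma~\ref{lem:round} with $w=P_1^\dagger/2$, $w'=(P_0^\dagger+P_1^\dagger)/2$, and $\eta$ sufficiently small, noting that $P-P'=\frac12(P_1-P_0)^\dagger$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:rel}}

The measure we choose imitates one of the strips of Section~\ref{sec:rel}, with its weight shared about equally among the dyadic scales of $s_3-s_2$. Fix an integer $L\ge2$, and put $\gamma=4^{1/k}$ and $\Lambda=\sum_{j=1}^L1/j$. Let $\nu$ consist of the following atoms:
\begin{itemize}
\item[(i)] mass $\dfrac{4^{-t}}{(t-s)\Lambda}$ at $(\gamma^{2t-s-L},\gamma^s,\gamma^t,\dots,\gamma^t)$, for all integers $1\le s<t\le L$;
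\item[(ii)] mass $4^{-r}$ at $\gamma^r$ times the $i$th standard basis vector, for all $i\in[k]$ and integers $|r|\le L$.
\end{itemize}

If an atom of type (i) has $X_i=\gamma^r$, then $-L\le r\le t$, and the atom is determined by $i$, $r$, and $t-s$. For given $i$ and $r$, these atoms therefore have total mass at most $4^{-r}$. Hence
\begin{equation}\label{eq:numarg}
4^{-r}\le\nu(X_i=\gamma^r)\le2\cdot4^{-r}\qquad(|r|\le L),
\end{equation}
and so $\int X_i^k\,d\nu\le2(2L+1)\le5L$. On the other hand, since $\Lambda\ge3/2$,
\[
\int\prod_iX_i\,d\nu=\frac{\gamma^{-L}}\Lambda\sum_{1\le s<t\le L}\frac1{t-s}=\gamma^{-L}L\,\frac{\Lambda-1}\Lambda\ge\frac{\gamma^{-L}L}3.
\]
It follows that $\kappa\ge2^{-2L/k}/15$.

We now verify~\eqref{eq:hyp} with $\delta=10\cdot2^{-L}/\Lambda$. Given $\phi_1,\dots,\phi_k$, put
\[
a_r=2^{-r}\phi_1(\gamma^r),\qquad b_r=2^{-r}\phi_2(\gamma^r),\qquad c_r=2^{-r}\phi_3(\gamma^r)
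\]
for $|r|\le L$, and set these numbers to zero for all other $r$. Let $\beta=(\sum_r(a_r^2+b_r^2+c_r^2))^{1/2}$. By~\eqref{eq:numarg}, $\beta^2\le\sum_i\int\phi_i(X_i)^2\,d\nu$. Atoms of type (ii) contribute nothing to the left side of~\eqref{eq:hyp}, and $\phi_i\le1$ for $i>3$, so
\[
\int\prod_i\phi_i(X_i)\,d\nu\le\frac{2^{-L}}\Lambda\sum_{s<t}\frac{a_{2t-s-L}\,b_s\,2^tc_t}{t-s}.
\]
It suffices to bound the last sum by $10\beta^2$. We may assume that $\beta>0$. Let $\tau$ be the integer with $2^{-\tau}\le\beta<2^{1-\tau}$, and divide the sum into three ranges.

Suppose first that $t\le\tau$. For each $t$, the Cauchy--Schwarz inequality gives $\sum_sa_{2t-s-L}b_s\le\beta^2$, while $\sum_{t\le\tau}2^tc_t\le2^{\tau+1}\beta\le4$. This range contributes at most $4\beta^2$.

In the other two ranges, we use $2^tc_t\le1$. Suppose that $s>\tau$. For each $s$, the Cauchy--Schwarz inequality gives $\sum_{t>s}a_{2t-s-L}/(t-s)\le2\beta$, while $\sum_{s>\tau}b_s\le\sum_{s>\tau}2^{-s}\le\beta$. This range contributes at most $2\beta^2$.

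Finally, suppose that $s\le\tau<t$, and put $j=2t-s-\tau$. Then $0\le\tau-s<j$ and $t-s\ge j/2$, so this range contributes at most
\[
2\sum_{j\ge1}a_{j+\tau-L}\cdot\frac1j\sum_{q=0}^{j-1}b_{\tau-q}\le4\beta^2.
\]
Here we used the Cauchy--Schwarz inequality and Hardy's inequality, which states that $\sum_{j\ge1}(\frac1j\sum_{q=0}^{j-1}x_q)^2\le4\sum_{q\ge0}x_q^2$. This establishes~\eqref{eq:hyp}.

By Lemma~\ref{lem:product}, for each $L\ge2$ there are Cayley $k$-graphs $H\subseteq K$ such that $H$ is $\e_L$-uniform relative to $K$, where $\e_L=10k2^{-L}/\Lambda$, and $\lambda_K(H)=\Omega(2^{-2L/k})$. Given $0<\e\le1/16$, take the least $L\ge2$ with $\e_L\le\e$. Since $\e_2>1/16$, we have $L\ge3$ and $\e<\e_{L-1}\le3\e_L$. Moreover, $\log\log(1/\e)\le\log\log(1/\e_L)=O(\Lambda)$. Therefore $\e\log\log(1/\e)=O(2^{-L})$, and
\[
\lambda_K(H)=\Omega\Bigl(\bigl(\e\log\log(1/\e)\bigr)^{2/k}\Bigr),
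\]
as required. \qed

\begin{thebibliography}{99}
\small

\bibitem{BBLM} T. Bannink, J. Bri\"et, F. Labib, and H. Maassen, Quasirandom quantum channels, \emph{Quantum} 4 (2020), 298.

\bibitem{BL} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} 26 (2006), 495--519.

\bibitem{Blei} R. C. Blei, Multidimensional extensions of the Grothendieck inequality and applications, \emph{Ark. Mat.} 17 (1979), 51--68.

\bibitem{BBLV} J. Bri\"et, H. Buhrman, T. Lee, and T. Vidick, Multiplayer XOR games and quantum communication complexity with clique-wise entanglement, arXiv:0911.4007.

\bibitem{BR} J. Bri\"et and S. Rao, Arithmetic expanders and deviation bounds for random tensors, arXiv:1610.03428.

\bibitem{BRnotes} J. Bri\"et and S. Rao, Notes on hypergraph versions of Conlon--Zhao, unpublished draft, \url{https://scm.cwi.nl/AENC/HyperDiscSpec}.

\bibitem{CGW} F. R. K. Chung, R. L. Graham, and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.

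\bibitem{CMRT} E. Cohen, D. Mubayi, P. Ralli, and P. Tetali, Inverse expander mixing for hypergraphs, arXiv:1407.2285.

\bibitem{CZ} D. Conlon and Y. Zhao, Quasirandom Cayley graphs, \emph{Discrete Anal.} 2017:6.

\bibitem{FW} J. Friedman and A. Wigderson, On the second eigenvalue of hypergraphs, \emph{Combinatorica} 15 (1995), 43--65.

\bibitem{Gro} A. Grothendieck, R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques, \emph{Bol. Soc. Mat. S\~ao Paulo} 8 (1953), 1--79.

\bibitem{Han} H. H\`an, Low discrepancy and spectral gap for directed hypergraphs via spectral regularity lemma for tensors, arXiv:2609.37912.

\bibitem{KRS} Y. Kohayakawa, V. R\"odl, and M. Schacht, Discrepancy and eigenvalues of Cayley graphs, \emph{Czechoslovak Math. J.} 66 (2016), 941--954.

\bibitem{KS} M. Krivelevich and B. Sudakov, Pseudo-random graphs, in \emph{More Sets, Graphs and Numbers}, Springer, 2006, 199--262.

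\bibitem{Kri} J.-L. Krivine, Sur la constante de Grothendieck, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 284 (1977), A445--A446.

\bibitem{LM} J. Lenz and D. Mubayi, Eigenvalues and linear quasirandom hypergraphs, \emph{Forum Math. Sigma} 3 (2015), e2.

\bibitem{LiM} H.-H. Li and B. Mohar, On the first and second eigenvalue of finite and infinite uniform hypergraphs, \emph{Proc. Amer. Math. Soc.} 147 (2019), 933--946.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Peng} B. Peng, A computer-assisted upper bound of 1.7813 for the real Grothendieck constant, arXiv:2609.20074.

\bibitem{RT} E. R\"aty and I. Tomon, Bisection width, discrepancy, and eigenvalues of hypergraphs, arXiv:2409.15140.

\bibitem{Saha} R. Saha, A. Li, A. Xue, S. Chaudhuri, A. Klivans, P. K. Kothari, and R. Meka, New lower and upper bounds for the Grothendieck constant, arXiv:2608.11158.

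\bibitem{Sza} S. J. Szarek, On the best constants in the Khinchin inequality, \emph{Studia Math.} 58 (1976), 197--208.

\bibitem{Tonge} A. Tonge, The von Neumann inequality for polynomials in several Hilbert--Schmidt operators, \emph{J. London Math. Soc.} (2) 18 (1978), 519--526.

\end{thebibliography}

\end{document}
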